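\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,url}

\newcommand\R{{\mathbf{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\row{{\mathbf{r}}}
\newcommand\Be{{\mathbf e}}
\newcommand\Bv{{\mathbf v}}
\newcommand\Bx{{\mathbf x}}
\newcommand\Bz{{\mathbf z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Distances in Wigner matrices: a short proof]
{A short proof of the concentration of distances in Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen showed that in a subgaussian Wigner matrix of size $N$, the distance
from one row to the span of $N-m$ other rows concentrates around $\sqrt m$.
We give a short proof that uses only the Hanson--Wright inequality and a
$2\times2$ Schur complement. It applies to every $m\ge1$, and gives a
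dimension-free subgaussian tail when $m\ge\log^2N$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real random variable $\xi$ which is centered, has unit variance, and is
subgaussian: for some $K_0>0$,
$$\P(|\xi|\ge t)\le 2\exp(-t^2/K_0)\qquad\text{for all }t>0.$$
(Any other constant in place of $2$ can be absorbed by enlarging $K_0$.)
The distance from a vector of such variables to a fixed subspace is well
understood. The following form of this fact is a consequence of the
Hanson--Wright inequality.

\begin{theorem}[{\cite[Corollary 3.1]{RV-HW}}]\label{thm:iid}
Let the coordinates of $\Bx\in\R^\ell$ be iid copies of $\xi$, and let
$E\subset\R^\ell$ be a fixed subspace of codimension $r$. Then for all $t>0$,
$$\P\big(|\dist(\Bx,E)-\sqrt r|>t\big)\le2\exp(-ct^2),$$
where $c>0$ depends only on $K_0$.
\end{theorem}

Now let $A=(a_{ij})$ be a symmetric $N\times N$ matrix whose entries
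$a_{ij}$, $i\le j$, are iid copies of $\xi$, and let $\row_1,\dots,\row_N$ be
its rows. Given $1\le n\le N-1$, put
$$H=\operatorname{span}(\row_2,\dots,\row_{n+1}),\qquad m=N-n.$$
Theorem \ref{thm:iid} does not apply to $\row_1$ and $H$, because $n$ entries
of $\row_1$ also occur in the vectors spanning $H$. Nguyen proved that the
distance is concentrated nevertheless.

\begin{theorem}[{\cite[Theorem 1.2]{Ng}}]\label{thm:Ng}
There is $\kappa=\kappa(K_0)>0$ such that, if $m\ge\log^{1/\kappa}N$, then
$$\P\big(|\dist(\row_1,H)-\sqrt m|\ge t\big)
=O\big(N^{-\omega(1)}+N\exp(-\kappa t)\big).$$
\end{theorem}

The purpose of this note is to give a short proof. It yields a stronger
statement at no extra cost.

\begin{theorem}[Main result]\label{thm:main}
There is $\kappa=\kappa(K_0)>0$ such that for all $1\le n\le N-1$ and $t>0$,
$$\P\big(|\dist(\row_1,H)-\sqrt m|\ge t\big)
=O\Big(\exp(-\kappa t^2)+N\exp\big(-\kappa t(t+\sqrt m)\big)\Big).$$
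\end{theorem}

Since $t^2\ge t-1$ and $t(t+\sqrt m)\ge t$, the right side is
$O(N\exp(-\kappa t))$. Thus Theorem \ref{thm:Ng} follows, without the
restriction on $m$ and without the term $N^{-\omega(1)}$. If $m\ge\log^2N$,
then $N\exp(-\kappa t\sqrt m)\le1$ for $t\ge1/\kappa$. In that range of $m$
the bound is therefore $O(\exp(-\kappa t^2))$ for all $t$, as in the
independent case.

The only earlier proof of Theorem \ref{thm:Ng} that we know is the original
one. It deletes the first coordinate to restore independence, and expresses
the resulting error through $(PP^T)^{-1}$, where $P$ consists of the rows
$\row_2,\dots,\row_{n+1}$ with that coordinate deleted. Bounding the error
then takes three ingredients:
\begin{enumerate}
\item a lower bound on the least singular value of $P$, obtained from nets and
arithmetic structure along the lines of \cite{RV-rec,V};
\item the local semicircle law, which counts the small singular values of $P$;
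\item a term-by-term comparison of the diagonal sum of $(PP^T)^{-1}P$ with the
same sum for a minor of $P$.
\end{enumerate}

We avoid (1) by regularizing the distance with a parameter $\eta>0$, after
which all the inverses that we estimate are contractions. Then (3) reduces to
the remark that a matrix of rank two and bounded norm has bounded trace. We
avoid (2) by letting the matrix choose $\eta$. All our errors are controlled by
one quantity $g(\eta)$, which is $\eta^2$ plus a smoothed count of the singular
values below $\eta$. We stop at the first dyadic scale where $g$ reaches a
prescribed level, and we never need to know which scale this is.

Several ideas come from earlier work. From \cite{Ng} we take the deletion of
the first coordinate, and the observation that the diagonal sum is small because
each of its terms is roughly a negative multiple of the whole sum. Combining
Schur's formula, concentration of quadratic forms and comparison with minors
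along dyadic scales is the method of Erd\H{o}s, Schlein and Yau \cite{ESY} for
the local semicircle law. Removing a row and a column together from a $2\times2$
block resolvent is standard in work on the circular and elliptic laws; see
\cite{BC,OR}. The only results that we use without proof are Theorem
\ref{thm:iid} and the Hanson--Wright inequality itself (Lemma \ref{lemma:HW}).

In formulas all vectors, including the $\row_i$, are columns. We write
$\|\cdot\|_2$ for the Euclidean and operator norms, and $\|\cdot\|_{HS}$ for the
Hilbert--Schmidt norm. The positive constants $c,C$ and those implied by
$O(\cdot)$ depend only on $K_0$, and $c$ may change from one statement to the
next.

\section{Proof of Theorem \ref{thm:main}: the reduction}

Put $k=n+1$, and let $M$ be the $k\times N$ matrix formed by the first $k$ rows
of $A$. For $1\le i\le k$, define the following.
\begin{itemize}
\item $P_i$ is the $n\times(N-1)$ matrix obtained from $M$ by deleting row $i$
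and column $i$.
\item $\Bx_i\in\R^{N-1}$ and $\Bz_i\in\R^n$ are row $i$ and column $i$ of $M$,
each with the entry $a_{ii}$ deleted.
\item $\Pi_i$ is the orthogonal projection onto an $(m-1)$-dimensional subspace
of $\ker P_i$, chosen as a measurable function of $P_i$. Such a subspace exists
because $\dim\ker P_i\ge N-1-n=m-1$.
\item $d_i=\|\Pi_i\Bx_i\|_2$.
\end{itemize}
The coordinates of $\Bx_i$ are iid copies of $\xi$, independent of $P_i$. By
the symmetry of $A$, the vector $\Bz_i$ consists of the first $n$ coordinates
of $\Bx_i$.

Deleting the first coordinate sends $\row_1$ to $\Bx_1$, and sends $H$ to the
row space of $P_1$, on which $\Pi_1$ vanishes. Neither this deletion nor $\Pi_1$
increases distances, so
\begin{equation}\label{eqn:lower}
d_1\le\dist(\row_1,H).
\end{equation}
The substance of Theorem \ref{thm:main} is that little is lost here.

\begin{theorem}[Error bound]\label{thm:error}
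For every $s>0$,
$$\P\big(\dist^2(\row_1,H)>d_1^2+s\big)\le N\exp(-cs).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $t\ge4$, so that $\sqrt m-\sqrt{m-1}\le t/4$. Condition on $P_1$
and apply Theorem \ref{thm:iid} to $\Bx_1$ and $\ker\Pi_1$. This gives
$|d_1-\sqrt m|\le t/2$ with probability at least $1-2\exp(-ct^2/16)$. Apply
also Theorem \ref{thm:error} with $s=\frac12t(t+\sqrt m)$. Outside the two
exceptional events, \eqref{eqn:lower} gives $\dist(\row_1,H)>\sqrt m-t$, while
$$\dist^2(\row_1,H)\le(\sqrt m+t/2)^2+\tfrac12t(t+\sqrt m)<(\sqrt m+t)^2.$$
The two exceptional probabilities add up to the stated bound.
\end{proof}

\section{Proof of Theorem \ref{thm:error}}

We quote the Hanson--Wright inequality in the following form.

\begin{lemma}[{\cite[Theorem 1.1]{RV-HW}}]\label{lemma:HW}
Let the coordinates of $\Bx$ be iid copies of $\xi$, and let $F$ be a fixed real
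square matrix, not necessarily symmetric. Then for all $u>0$,
$$\P\big(|\Bx^TF\Bx-\tr F|>u\big)\le
2\exp\Big(-c\min\Big(\frac{u^2}{\|F\|_{HS}^2},\frac u{\|F\|_2}\Big)\Big).$$
\end{lemma}

\subsection{Set-up and identities}
For $\eta>0$ let
$$G=\begin{pmatrix}I_k&\eta^{-1}M\\-\eta^{-1}M^T&I_N\end{pmatrix}^{-1}
=\begin{pmatrix}U&-W\\W^T&V\end{pmatrix},$$
where, as one checks by multiplying out,
$$U=\eta^2(\eta^2I+MM^T)^{-1},\qquad V=\eta^2(\eta^2I+M^TM)^{-1},\qquad
W=\eta^{-1}UM.$$
Define $G_i,U_i,V_i,W_i$ in the same way with $P_i$ in place of $M$. The matrix
$G^{-1}$ is the identity plus a real skew-symmetric matrix, so
$\|G^{-1}\Bv\|_2\ge\|\Bv\|_2$ for all $\Bv$. Hence $\|G\|_2\le1$, and likewise
$\|G_i\|_2\le1$. Set
$$g=g(\eta)=\eta^2+\tr U,\qquad T=\sum_{j=1}^kW_{jj},\qquad
T_i=\sum_{j=1}^n(W_i)_{jj},$$
and
$$\alpha_i=\eta^2+\Bx_i^TV_i\Bx_i,\qquad
\beta_i=\Bz_i^TW_i\Bx_i-\eta a_{ii},\qquad
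\gamma_i=\eta^2+\Bz_i^TU_i\Bz_i.$$
Note that $\alpha_i,\gamma_i>0$. The next lemma is deterministic.

\begin{lemma}\label{lemma:identities}
For every $\eta>0$ and $1\le i\le k$:
\begin{enumerate}[(i)]
\item $U_{ii}=\dfrac{\eta^2\gamma_i}{\alpha_i\gamma_i+\beta_i^2}$ and
$W_{ii}=-\dfrac{\eta^2\beta_i}{\alpha_i\gamma_i+\beta_i^2}$;
\item $|\tr U-\tr U_i|\le4$ and $|T-T_i|\le4$;
\item $\dist^2(\row_1,H)\le\alpha_1+\beta_1^2/\gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
After moving the indices $i$ and $k+i$ to the front, we have
$$G^{-1}=\begin{pmatrix}D&X\\-X^T&G_i^{-1}\end{pmatrix},\quad
D=\frac1\eta\begin{pmatrix}\eta&a_{ii}\\-a_{ii}&\eta\end{pmatrix},\quad
X=\frac1\eta\begin{pmatrix}0&\Bx_i^T\\-\Bz_i^T&0\end{pmatrix}.$$
The Schur complement of $G_i^{-1}$ is
$$S=D+XG_iX^T
=\frac1{\eta^2}\begin{pmatrix}\alpha_i&-\beta_i\\\beta_i&\gamma_i\end{pmatrix},$$
and block inversion gives
\begin{equation}\label{eqn:schur}
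G-\begin{pmatrix}0&0\\0&G_i\end{pmatrix}
=\begin{pmatrix}I_2\\G_iX^T\end{pmatrix}S^{-1}
\begin{pmatrix}I_2&-XG_i\end{pmatrix}.
\end{equation}
The upper left $2\times2$ corner of this identity reads
$$\begin{pmatrix}U_{ii}&-W_{ii}\\W_{ii}&V_{ii}\end{pmatrix}=S^{-1}
=\frac{\eta^2}{\alpha_i\gamma_i+\beta_i^2}
\begin{pmatrix}\gamma_i&\beta_i\\-\beta_i&\alpha_i\end{pmatrix},$$
which proves (i).

The matrix \eqref{eqn:schur} has norm at most $2$ by its left side, and rank at
most $2$ by its right side. Each of its square submatrices therefore has trace
at most $4$ in absolute value. Return to the original order of the indices, and
take rows $1,\dots,k$ together with columns $1,\dots,k$, and then with columns
$k+1,\dots,2k$. The two traces are $\tr U-\tr U_i$ and $T_i-T$. This proves (ii).

Finally, let $\Bv=U\Be_1/U_{11}$, where $\Be_1$ is the first basis vector. Its
first coordinate is $1$, so $M^T\Bv\in\row_1+H$. Hence
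$$\dist^2(\row_1,H)\le\Bv^TMM^T\Bv\le\eta^2\,\Bv^TU^{-1}\Bv=\eta^2/U_{11},$$
and (iii) follows from (i).
\end{proof}

\subsection{Treatment of the quadratic forms}
Fix $L\ge20$. Call $\eta$ \emph{regular} if, for every $1\le i\le k$, we have
$a_{ii}^2\le L$ and each of the three numbers
\begin{equation}\label{eqn:forms}
\Bx_i^T(V_i-\Pi_i)\Bx_i-\tr U_i,\qquad
\Bz_i^TW_i\Bx_i-T_i,\qquad
\Bz_i^TU_i\Bz_i-\tr U_i
\end{equation}
has absolute value at most $\frac14(\tr U_i+L)$.

\begin{lemma}\label{lemma:regular}
Any fixed $\eta>0$ is regular with probability at least $1-8N\exp(-cL)$.
\end{lemma}

\begin{proof}
Fix $i$ and condition on $P_i$. The eigenvalues of $U_i$ lie in $(0,1]$. Those of
$V_i$ are the same, together with $m-1$ extra ones equal to $1$, and $V_i$ is the
identity on $\ker P_i$. So the symmetric matrix $V_i-\Pi_i$ has the eigenvalues of
$U_i$ together with $m-1$ zeros. Also $W_iW_i^T=U_i-U_i^2$.

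Recall that $\Bz_i$ is the initial segment of $\Bx_i$. It follows that each number
in \eqref{eqn:forms} equals $\Bx_i^TF\Bx_i-\tr F$, where $F$ is $V_i-\Pi_i$, $W_i$
or $U_i$, padded with zeros to size $(N-1)\times(N-1)$. In all three cases
$$\|F\|_2\le1,\qquad\|F\|_{HS}^2\le\tr U_i.$$
With $u=\frac14(\tr U_i+L)$, the minimum in Lemma \ref{lemma:HW} is at least
$u/4\ge L/16$. Moreover $\P(a_{ii}^2>L)\le2\exp(-L/K_0)$. A union bound over these
$4k\le4N$ events finishes the proof.
\end{proof}

\subsection{Treatment of the diagonal sum}
At a regular scale, all the $\beta_i$ are close to $T$. On the other hand, $T$ is a
negative combination of the $\beta_i$. This forces $T$ to be small.

\begin{lemma}\label{lemma:sign}
Suppose that $\eta$ is regular and $g=g(\eta)\ge L$. Then $\alpha_i\ge g/4$ for all
$1\le i\le k$, and
$$\dist^2(\row_1,H)\le d_1^2+66g.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:identities}(ii), we may replace $\tr U_i$ by $\tr U$ and $T_i$
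by $T$ in \eqref{eqn:forms} at a cost of $4$. Since $g\ge L\ge20$, the resulting
numbers have absolute value at most
$$\tfrac14(\tr U_i+L)+4\le\tfrac14(g+L)+5\le\tfrac34g.$$
Also $\eta|a_{ii}|\le\sqrt{gL}\le g$ and $\Bx_i^T\Pi_i\Bx_i=d_i^2$. Therefore, for
every $i$,
\begin{equation}\label{eqn:abc}
|\alpha_i-d_i^2-g|\le\tfrac34g,\qquad|\beta_i-T|\le2g,\qquad
|\gamma_i-g|\le\tfrac34g.
\end{equation}
In particular $\alpha_i,\gamma_i\ge g/4$.

If $T>2g$, then every $\beta_i$ is positive by \eqref{eqn:abc}. By Lemma
\ref{lemma:identities}(i) every $W_{ii}$ is then negative, which is impossible
because $T$ is their sum. In the same way $T<-2g$ is impossible. Thus $|T|\le2g$,
and so $|\beta_1|\le4g$. Lemma \ref{lemma:identities}(iii) now gives
$$\dist^2(\row_1,H)\le d_1^2+\tfrac74g+\frac{(4g)^2}{g/4}\le d_1^2+66g.\qedhere$$
\end{proof}

\subsection{Choice of the scale}
We can now prove Theorem \ref{thm:error}. Put $L=s/132$, and let $C$ be a large
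constant. If $L<C\log N$ there is nothing to prove, provided that the constant in
the theorem is at most $1/(132C)$, because the claimed bound then exceeds $1$. So
assume $L\ge C\log N$. As $N\ge2$, this implies $L\ge20$.

Consider the deterministic scales
$$\eta_j=\sqrt{2^j/N},\qquad0\le j\le J:=\lceil\log_2(NL)\rceil.$$
By Lemma \ref{lemma:regular}, the probability that one of them is not regular is at
most
$$8N(J+1)\exp(-cL)\le8N^2L\exp(-cL)\le\exp(-cL/2),$$
when $C$ is large enough. Assume from now on that all of them are regular.

We first claim that $g(\eta_0)<L$. If not, Lemma \ref{lemma:sign} gives
$\alpha_i\ge L/4\ge1$ at this scale for all $i$. Lemma \ref{lemma:identities}(i)
then gives $U_{ii}\le\eta_0^2/\alpha_i\le1/N$, so that $g(\eta_0)\le2<L$, a
contradiction.

At the other end, $g(\eta_J)\ge\eta_J^2\ge L$. Hence there is $1\le j\le J$ with
$g(\eta_{j-1})<L\le g(\eta_j)$. The function
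$$g(\eta)/\eta^2=1+\tr\big((\eta^2I+MM^T)^{-1}\big)$$
is decreasing in $\eta$, so $g(\eta_j)\le2g(\eta_{j-1})<2L$. Applying Lemma
\ref{lemma:sign} at the scale $\eta_j$, we conclude that
$$\dist^2(\row_1,H)\le d_1^2+132L=d_1^2+s.$$
This holds outside an event of probability at most $\exp(-cs/264)$, which proves
Theorem \ref{thm:error}. \qed

\end{document}
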